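\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\def\cB{{\mathcal B}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}

\title[Partial volume expansion and physical measures]
{Partial volume expansion and physical measures: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan, Li, Viana and Yang proved that a $C^{1+}$ partially volume expanding diffeomorphism has finitely many
physical measures, and that almost every point lies in one of their basins. We give a short proof, based on
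covering arguments inside unstable leaves. It does not use the Oseledets theorem, Pesin theory,
the theory of Gibbs $u$-states, or ergodic decomposition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Consider a diffeomorphism $f$ of a compact Riemannian manifold $M$ without boundary, and write
$$
e_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}.
$$
The \emph{basin} $\cB(\mu)$ of an invariant probability $\mu$ consists of the points $x$ such that
$e_n(x)\to\mu$ in the weak$^*$ topology. The measure is \emph{physical} when its basin has positive volume.

Throughout, $f$ is $C^{1+}$, meaning that $Df$ is H\"older continuous. It is also \emph{partially hyperbolic}:
there is a continuous $Df$-invariant splitting $TM=E^u\oplus E^{cs}$ such that, at every point,
$$
\|(Df|_{E^u_x})^{-1}\|<1 \quad\text{and}\quad \|(Df|_{E^u_x})^{-1}\|\,\|Df|_{E^{cs}_x}\|<1.
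$$

The usual route to physical measures for such maps passes through the Gibbs $u$-states of Pesin, Sinai~\cite{PS82}.
Bonatti, Viana~\cite{BoV00} obtained finitely many physical measures, with basins covering almost every point,
when all Gibbs $u$-states have negative exponents along $E^{cs}$. Alves, Bonatti, Viana~\cite{ABV00} treated the
case of a mostly expanding center. Gan, Li, Viana, Yang~\cite{GLVY} replaced such hypotheses on exponents by a
pointwise one. They call $f$ \emph{partially volume expanding} if
$$
\left|\det Df(x)|_H\right|>1 \quad\text{for all $x\in M$ and all hyperplanes $H$ of $T_xM$ with $H\supset E^u_x$.}
$$
Our purpose is to give a simpler proof of their main theorem.

\begin{main}[Gan, Li, Viana, Yang]\label{main}
If $f$ is a $C^{1+}$ partially volume expanding diffeomorphism, then $f$ has only finitely many physical measures,
and Lebesgue almost every point of $M$ belongs to the basin of one of them.
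\end{main}

The proof in~\cite{GLVY} relies on the Oseledets theorem, on Pesin stable manifolds and their absolute continuity,
and on the structure of Gibbs $u$-states: they form a compact set, their ergodic components are Gibbs $u$-states,
and so are the accumulation points of $e_n(x)$ for almost every $x$. Finiteness and basin covering are proved
separately, the latter by adapting an argument of Viana, Yang~\cite{ViY13}. More general criteria for basin
covering have since been found by Mi, Cao~\cite{MC23} and Cao, Mi~\cite{CM26}. In particular,
\cite[Theorem~B]{CM26}, together with the estimates of~\cite{GLVY}, gives the covering part of Theorem~\ref{main}.
That criterion allows for non-uniform expansion as well, and its proof is correspondingly more involved.

Here we use only the classical properties of the strong unstable foliation (Proposition~\ref{p.foliation}),
the Birkhoff theorem and the maximal ergodic theorem. Instead of constructing physical measures and then
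studying their basins, we study arbitrary invariant sets of a certain kind. Call a Borel set $A\subset M$
\emph{saturated} if
$$
x\in A \text{ and } d(f^n(x),f^n(y))\to0 \quad\Longrightarrow\quad y\in A.
$$
Complements of saturated sets are saturated. We show that an invariant saturated set of positive volume
\begin{itemize}
\item[(i)] has positive measure for some invariant probability, and
\item[(ii)] occupies a member of a fixed finite cover of $M$, in a sense that prevents any such set disjoint from it
from occupying the same member.
\end{itemize}
Both come from one inequality, Proposition~\ref{p.transfer}. By (i) and the Birkhoff theorem, the set where $e_n(x)$
diverges has zero volume. By (ii), the limit takes finitely many values outside a set of zero volume.

Several ingredients have known sources. The idea that Jacobians cannot grow exponentially on a set of positive volume,
and that this forces contraction transverse to $E^u$, is from~\cite{GLVY}. Averaging the iterates of leaf volume is
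the construction of~\cite{PS82}. Lemma~\ref{l.shadow} imitates Bowen's proof of the shadowing lemma~\cite{Bow75}.
Estimating the size of stable sets through separated sets and a volume lemma goes back to Bowen, Ruelle~\cite{BR75};
see Climenhaga, Pesin, Zelerowicz~\cite{CPZ20} and Ben Ovadia, Rodriguez Hertz~\cite{BR23} for later uses of such covers.
Part~(3) of Lemma~\ref{l.measure} is a form of the dynamical density argument found in~\cite{ABV00}
and in Xia~\cite{Xia06}, and the use of saturated sets is in the spirit of Hopf's argument.
Our contribution is the reduction to (i) and (ii), and their direct proof. The other results of~\cite{GLVY},
on low $u$-codimension and on attracting sets, are not discussed here.

\section{Preliminaries}

From now on $f$ is as in Theorem~\ref{main}. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that does not depend
on the points, the times or the variable sets involved, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

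\subsection{Partial volume expansion}

By compactness, there is $a>0$ such that $|\det Df(x)|_H|\ge e^{3a}$ for all $x$ and all hyperplanes $H\supset E^u_x$.

\begin{lemma}\label{l.linear}
For every $x\in M$ and $v\in T_xM$,
$$
\dist\big(Df(x)v,E^u_{f(x)}\big)\le e^{-3a}\,|\det Df(x)|\,\dist(v,E^u_x).
$$
\end{lemma}

\begin{proof}
Choose a hyperplane $H'\supset E^u_{f(x)}$ whose distance to $Df(x)v$ equals the left hand side, and let
$H=Df(x)^{-1}H'\supset E^u_x$. Since volume is base times height,
$$
\left|\det Df(x)|_H\right|\,\dist(Df(x)v,H')=|\det Df(x)|\,\dist(v,H).
$$
The first factor is at least $e^{3a}$, and $\dist(v,H)\le\dist(v,E^u_x)$.
\end{proof}

Thus there is contraction transverse to $E^u$ along the orbits that start in the closed set
$$
G=\{x\in M: |\det Df^n(x)|\le e^{an}\text{ for all } n\ge0\}.
$$

\begin{lemma}\label{l.good}
We have $\sup_{n\ge1}n^{-2}|\det Df^n(x)|<\infty$ for Lebesgue almost every $x$.
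Moreover, $\mu(G)>0$ for every invariant probability $\mu$ with $\int\log|\det Df|\,d\mu\le0$.
\end{lemma}

\begin{proof}
Each $|\det Df^n|$ has integral $\vol(M)$, so $\sum_n n^{-2}|\det Df^n|$ is integrable. This gives the first claim.
Next, $M\setminus G$ is the set where some Birkhoff sum of $\varphi=\log|\det Df|-a$ is positive. The maximal ergodic
theorem (see \cite[Section~1.6]{Wal82}) states that the $\mu$-integral of $\varphi$ over this set is non-negative.
As $\int_M\varphi\,d\mu<0$, it follows that $\mu(G)>0$.
\end{proof}

\subsection{The unstable foliation}

The next facts are classical \cite{BP74,HPS77,PuSh72}; see also \cite[Chapter~11 and Appendix~B]{BDV05}.

\begin{proposition}\label{p.foliation}
For any $C^{1+}$ partially hyperbolic diffeomorphism:
\begin{itemize}
\item[(1)] $E^u$ is H\"older continuous and is tangent to an invariant foliation, whose leaves are complete
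$C^1$ immersed submanifolds.
\item[(2)] Every Borel set of positive volume meets some leaf in a set of positive leaf volume.
\end{itemize}
\end{proposition}

Let $d^u$ and $\vol^u$ be the distance and the volume inside the leaves, and let $W(x,s)$ be the closed $d^u$-ball of
radius $s$ around $x$. Define
$$
D_n(x,s)=f^{-n}\big(W(f^n(x),s)\big),\qquad J_n(x)=\left|\det Df^n|_{E^u_x}\right|.
$$
With $\sigma=\max_x\|(Df|_{E^u_x})^{-1}\|<1$, we have
\begin{equation}\label{eq.backward}
d^u(f^j(x),f^j(y))\le\sigma^{n-j}s \quad\text{for $y\in D_n(x,s)$ and $0\le j\le n$.}
\end{equation}

Since $E^u$ is uniformly continuous, the leaves are nearly flat on small scales. More precisely, in exponential
coordinates at $x$, the leaf of a point $w$ with $\|w\|\le t$ contains a graph through $w$ over the closed $t$-ball of
$E^u_x$, with slope tending to zero as $t\to0$, uniformly in $x$ and $w$. So we may fix $r>0$ such that
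$\vol^u(W(x,s))\asymp1$ for each fixed $s\in(0,4r]$, and $d^u\le2d$ for pairs of points with $d^u\le4r\max\|Df\|$.
By induction on $n$, the latter property gives
\begin{equation}\label{eq.expansive}
d^u(x,y)\le4r \text{ and } \max_{0\le j\le n}d(f^j(x),f^j(y))\le2r
\quad\Longrightarrow\quad y\in D_n(x,4r).
\end{equation}

Fix $s\in(0,4r]$. As $\log J_1$ is H\"older continuous, \eqref{eq.backward} implies that $J_n\asymp J_n(x)$ on
$D_n(x,s)$. Changing variables, we get for every Borel set $E\subset M$ that
\begin{equation}\label{eq.distortion}
\vol^u\big(D_n(x,s)\cap f^{-n}(E)\big)\asymp\frac{\vol^u\big(W(f^n(x),s)\cap E\big)}{J_n(x)}.
\end{equation}
In particular, $\vol^u(D_n(x,s))\asymp1/J_n(x)$.

\section{A shadowing property}\label{s.shadow}

The orbit of a point of $G$ can be followed from any nearby leaf. This takes the place of the stable manifold theorem.

\begin{lemma}\label{l.shadow}
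There are $L\ge1$ and $0<\rho\le r/L$ such that, whenever $x\in G$ and $d(x,y)\le\rho$, some point $z$ in the leaf of $y$
satisfies
$$
d^u(y,z)\le L\,d(x,y) \quad\text{and}\quad d(f^n(x),f^n(z))\le Le^{-an}d(x,y)\text{ for all } n\ge0.
$$
Moreover, $J_n(z)\asymp J_n(x)$.
\end{lemma}

\begin{proof}
First let $x$ and $y$ be any two points at a small distance $t$. In exponential coordinates at $f(x)$, the point $f(y)$
is $w=Df(x)v+o(t)$, where $\|v\|=t$. By Lemma~\ref{l.linear}, the component $w^\perp$ of $w$ orthogonal to
$E^u_{f(x)}$ has norm at most $e^{-3a}|\det Df(x)|\,t+o(t)$. The leaf of $f(y)$ contains a graph through $w$, of slope
$o(1)$, over the ball of radius $\|w\|=O(t)$ in $E^u_{f(x)}$. The point $y'$ of this graph that lies over the origin
equals $w^\perp+o(t)$. All error terms are uniform, and $|\det Df|$ is bounded away from zero. Hence there are
$C,\rho>0$ such that, for $t\le\rho$,
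\begin{equation}\label{eq.step}
d^u(f(y),y')\le Ct \quad\text{and}\quad d(f(x),y')\le e^{-2a}|\det Df(x)|\,t.
\end{equation}
Put $L=1+C/(1-e^{-a})$, and decrease $\rho$ so that $L\rho\le r$.

Now let $x\in G$ and $t=d(x,y)\le\rho$. Set $y_0=y$, and let $y_{n+1}$ be the point that \eqref{eq.step} associates
with the pair $f^n(x),y_n$. The construction never stops because, by induction,
$$
d(f^n(x),y_n)\le e^{-2an}|\det Df^n(x)|\,t\le e^{-an}t\le\rho.
$$
We also get $d^u(f(y_n),y_{n+1})\le Ce^{-an}t$. Since $f^{-1}$ contracts $d^u$, the points $f^{-n}(y_n)$ converge in the
leaf of $y$ to some $z$, and
$$
d^u(y_n,f^n(z))\le\sum_{j\ge n}Ce^{-aj}t=(L-1)e^{-an}t.
$$
The two inequalities in the statement follow. The last claim holds because $\log J_1$ is H\"older continuous.
\end{proof}

Consider the open Bowen balls
$$
B_n(x)=\{y\in M: d(f^j(x),f^j(y))<\rho\text{ for } 0\le j\le n\}.
$$

\begin{corollary}\label{c.bowen}
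For $x\in G$, $y\in M$ and $n\ge0$, we have $\vol^u(W(y,2r)\cap B_n(x))\lesssim1/J_n(x)$.
\end{corollary}

\begin{proof}
Suppose that the intersection contains a point $w$. By \eqref{eq.expansive}, it is contained in $D_n(w,4r)$, so its
volume is $\lesssim1/J_n(w)$. Let $z$ be given by Lemma~\ref{l.shadow} for the pair $x,w$. Then $d^u(w,z)\le r$ and
$d(f^j(w),f^j(z))\le\rho+L\rho\le2r$ for $0\le j\le n$. So $z\in D_n(w,4r)$ as well, and
$J_n(w)\asymp J_n(z)\asymp J_n(x)$.
\end{proof}

Fix a finite cover $\cU$ of $M$ by non-empty open sets of diameter at most $\rho/(5L)$. The \emph{thickness} of a Borel
set $A$ at $U\in\cU$ is
$$
\tau(A,U)=\inf_{y\in U}\vol^u(A\cap W(y,r)).
$$
The following inequality takes the place of absolute continuity of the stable lamination.

\begin{proposition}\label{p.transfer}
Let $\mu$ be a Borel probability on $M$ such that
\begin{equation}\label{eq.gibbs}
\mu(B_n(x))\lesssim 1/J_n(x) \quad\text{for all $x\in G$ and $n\ge0$.}
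\end{equation}
Then $\mu(A\cap G\cap U)\lesssim\tau(A,U)$ for every saturated set $A$ and every $U\in\cU$.
\end{proposition}

\begin{proof}
Take $y\in U$ and a compact set $E\subset A\cap G\cap U$. Let $Z$ be the set of points $z\in W(y,\rho/5)$ for which
there is $x\in E$ with
\begin{equation}\label{eq.pair}
d(f^j(x),f^j(z))\le e^{-aj}\rho/5 \quad\text{for all } j\ge0.
\end{equation}
It is the projection of a closed subset of $E\times W(y,\rho/5)$, hence compact in the leaf of $y$.
Since $A$ is saturated, $Z\subset A\cap W(y,r)$. Lemma~\ref{l.shadow} assigns to each $x\in E$ a point $z(x)\in Z$
satisfying \eqref{eq.pair}, with $J_n(z(x))\asymp J_n(x)$.

Given $n$, choose a maximal set $S\subset E$ such that $x'\notin B_n(x)$ for distinct $x,x'\in S$. It is finite, and the
balls $B_n(x)$, $x\in S$, cover $E$. By \eqref{eq.backward} and \eqref{eq.pair}, the orbit of any point of
$D_n(z(x),\rho/5)$ stays within $2\rho/5$ of the orbit of $x$ up to time $n$. So these sets are pairwise disjoint as $x$
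ranges over $S$. They lie in the closed $\sigma^nr$-neighborhood $Z_n$ of $Z$ in its leaf. Therefore
$$
\mu(E)\le\sum_{x\in S}\mu(B_n(x))\lesssim\sum_{x\in S}\frac1{J_n(z(x))}
\lesssim\sum_{x\in S}\vol^u\big(D_n(z(x),\rho/5)\big)\le\vol^u(Z_n).
$$
The compact sets $Z_n$ decrease to $Z$, so $\mu(E)\lesssim\vol^u(Z)\le\vol^u(A\cap W(y,r))$.
Take the supremum over $E$ and the infimum over $y$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin by attaching a measure to each invariant set of positive volume.

\begin{lemma}\label{l.measure}
Let $A=f(A)$ be a Borel set of positive volume. There is an invariant probability $\mu$ such that
\begin{itemize}
\item[(1)] $\mu(G)>0$;
\item[(2)] $\mu$ satisfies \eqref{eq.gibbs};
\item[(3)] $\tau(M\setminus A,U)=0$ for every $U\in\cU$ with $\mu(U)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.good} and part (2) of Proposition~\ref{p.foliation}, some leaf has a compact subset $K\subset A$ with
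$\vol^u(K)>0$ on which $|\det Df^n|\le Cn^2$ for some $C$ and all $n\ge1$. Constants may now depend on $K$.
Let $\nu$ be the normalized restriction of $\vol^u$ to $K$, and let $\mu$ be an accumulation point of
$$
\mu_n=\frac1n\sum_{k=0}^{n-1}f^k_*\nu.
$$
Then $\mu$ is invariant. Since $\int\log|\det Df|\,d\mu_n\le n^{-1}\log(Cn^2)$, Lemma~\ref{l.good} gives (1).

Both (2) and (3) use the following covering. Let $K_k$ be the closed $\sigma^kr$-neighborhood of $K$ in its leaf.
Given $X\subset K$ and $k\ge0$, take a maximal set $S\subset X$ with $d^u(f^k(p),f^k(q))>2r$ for distinct $p,q\in S$.
It is finite, the sets $D_k(p,2r)$, $p\in S$, cover $X$, and the sets $D_k(p,r)$ are pairwise disjoint subsets of $K_k$.

For (2), let $x\in G$ and take $X=K$. By \eqref{eq.distortion} and Corollary~\ref{c.bowen},
$$
\nu\big(f^{-k}(B_n(x))\big)\lesssim\frac1{J_n(x)}\sum_{p\in S}\frac1{J_k(p)}
\lesssim\frac1{J_n(x)}\sum_{p\in S}\vol^u(D_k(p,r))\le\frac{\vol^u(K_0)}{J_n(x)}.
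$$
This is uniform in $k$ and $B_n(x)$ is open, so the bound passes to $\mu$.

For (3), let $b=\tau(M\setminus A,U)$ and take $X=K\cap f^{-k}(U)$. For $p\in S$ we have $f^k(p)\in U$, and so
$\vol^u(W(f^k(p),r)\setminus A)\ge b$. By \eqref{eq.distortion} and the invariance of $A$,
$$
b\,\nu(f^{-k}(U))\lesssim\sum_{p\in S}\frac{b}{J_k(p)}
\lesssim\sum_{p\in S}\vol^u(D_k(p,r)\setminus A)\le\vol^u(K_k\setminus K).
$$
The right hand side tends to zero as $k\to\infty$. Since $U$ is open, it follows that $b\,\mu(U)=0$.
\end{proof}

Say that $A$ \emph{occupies} $U\in\cU$ if $\tau(A,U)>0$ and $\tau(M\setminus A,U)=0$. Two disjoint sets $A$ and $A'$
cannot occupy the same $U$, because $\tau(A,U)\le\tau(M\setminus A',U)$.

\begin{corollary}\label{c.key}
Every invariant saturated set $A$ of positive volume has positive measure for some invariant probability,
and occupies some $U\in\cU$.
\end{corollary}

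\begin{proof}
Take $\mu$ from Lemma~\ref{l.measure}, and $U\in\cU$ with $\mu(G\cap U)>0$. Then $\tau(M\setminus A,U)=0$.
Proposition~\ref{p.transfer}, applied to $M\setminus A$, shows that $\mu((G\cap U)\setminus A)=0$.
Hence $\mu(A\cap G\cap U)>0$. The same proposition, applied to $A$, now gives $\tau(A,U)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cP$ be the compact metrizable space of probabilities on $M$, and let $R$ be the Borel set where
$e(x)=\lim_n e_n(x)$ exists in $\cP$. Each $e(x)$ is an invariant measure. The asymptotic behavior of $e_n(x)$ does not
change if $x$ is replaced by $f(x)$, or by a point forward asymptotic to $x$. So $M\setminus R$ is invariant and
saturated, and so is $e^{-1}(V)$ for every Borel set $V\subset\cP$.

By the Birkhoff theorem, $M\setminus R$ has measure zero for every invariant probability.
By Corollary~\ref{c.key}, it has zero volume.

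Let $N=\#\cU$, and consider the measure $e_*\vol$ on $\cP$. Suppose that its support contains $N+1$ points, and choose
pairwise disjoint open neighborhoods $V_0,\dots,V_N$ of them. The sets $e^{-1}(V_i)$ are disjoint, invariant, saturated
and of positive volume. By Corollary~\ref{c.key}, two of them occupy the same member of $\cU$, which is impossible.
Thus $e_*\vol$ is concentrated on at most $N$ atoms. Since $\cB(\mu)=e^{-1}(\{\mu\})$, these atoms are exactly
the physical measures, and their basins cover almost all of $M$.
\end{proof}

\begin{remark}
The proof in~\cite{GLVY} also shows that each physical measure $\eta$ is ergodic, with negative exponents along $E^{cs}$.
Both facts are easily recovered. By Corollary~\ref{c.key}, $\mu(\cB(\eta))>0$ for some invariant $\mu$. The normalized
restriction $\mu'$ of $\mu$ to $\cB(\eta)$ is invariant, so $\mu'=\int e_n(x)\,d\mu'(x)\to\eta$. Hence
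$\eta(\cB(\eta))=1$, and $\eta$ is ergodic. The first part of Lemma~\ref{l.good}, applied to a typical point of
$\cB(\eta)$, gives $\int\log|\det Df|\,d\eta\le0$. Iterating Lemma~\ref{l.linear} gives
$\|Df^n|_{E^{cs}_x}\|\lesssim e^{-3an}|\det Df^n(x)|$. So the exponents along $E^{cs}$ are at most $-3a$ on $\cB(\eta)$.
\end{remark}

\end{document}
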